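\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}

\title{Clasper surgery, Whitney towers and tadpoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a link in $S^3$ bounds a degree $k$ Whitney tower in the $4$-ball exactly when it can be built from the unlink by clasper surgery alone, using trees of degree $\geq k$ and \emph{tadpoles}, the claspers with one leaf and one loop. This eliminates the concordances from a theorem of Conant, Schneiderman and Teichner. The general result keeps track of all trees of degree $<k$, and it holds for pairs of links in any compact oriented $3$-manifold if tadpole surgeries may also be undone.

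Alternatively, the concordances can be replaced by one ribbon concordance with a single saddle on each component. This number is optimal.

We also determine all families of framed trees whose Whitney towers admit either description. They include the families that define self $C_k$-concordance.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{tadpole} on a link $L$ is a clasper with one trivalent vertex and one leaf. The leaf is a meridian of $L$, and the other two half-edges are joined into a loop, which may be knotted, linked and twisted in any way. A \emph{fusion} of $L$ is obtained by adding a split unlink and joining each new circle to $L$ by a band, see Section~\ref{sec:fusions}. A collection $\cC$ of tree claspers and a Whitney tower $\cW$ have \emph{intersection forests} $t(\cC)$ and $t(\cW)$, which are multisets of signed framed and twisted trees, see Section~\ref{sec:claspers}. We write $t\equiv_k t'$ if two forests agree once their framed trees of degree $\geq k$ are deleted.

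\begin{ithm}\label{thm:main}
Let $L$ and $L'$ be links in a compact connected oriented $3$-manifold $M$. For any forest $t$ and any $k\in\N$, the following statements are equivalent:
\begin{enumerate}
\item There is a Whitney tower concordance $\cW$ from $L$ to $L'$ with $t(\cW)\equiv_k t$.
\item $L'$ is obtained from $L$ by a sequence of tadpole surgeries, inverse tadpole surgeries and surgeries on tree claspers $\cC=(C_1,\dots,C_r)$, with $t(\cC)\equiv_k t$.
\item $L'$ is obtained from a fusion of $L$ with one band on each component by surgery on a collection $\cC$ of tree claspers with $t(\cC)\equiv_k t$.
\end{enumerate}
For $M=S^3$ they are also equivalent to:
\begin{enumerate}
\item[(4)] $L'$ is obtained from $L$ by surgery on disjoint tadpoles, followed by surgery on a collection $\cC$ of tree claspers with $t(\cC)\equiv_k t$.
\end{enumerate}
\end{ithm}

Conant, Schneiderman and Teichner \cite[Thm.~1, Thm.~5.1]{CST} proved that a link in $S^3$ bounds a Whitney tower with forest $t$ if and only if it arises from the unlink by a concordance, a clasper surgery with forest $t$, and a second concordance. Their two concordances are arbitrary. In (2) and (4) they have been replaced by a single type of clasper, and in (3) by one ribbon concordance with one birth and one saddle on each annulus. The price is a set of extra trees whose degree is as large as one likes.

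Theorem~\ref{thm:main} is sharp in three respects. The relation $\equiv_k$ cannot be replaced by equality (Theorem~\ref{thm:families}). The number of bands in (3) cannot be lowered, and (4) is not equivalent to (1) in the solid torus (Proposition~\ref{prop:sharp}).

Taking $t$ empty and one of the links trivial gives the following strengthening of \cite[Cor.~2]{CST}.

\begin{icor}\label{cor:unlink}
For any $k\in\N$, these conditions on a link $L\subset S^3$ are equivalent:
\begin{enumerate}
\item $L$ bounds a Whitney tower of degree $k$ in $B^4$.
\item $L$ is obtained from the unlink by surgery on tadpoles and then on simple tree claspers of degree $\geq k$.
\item $L$ is $C_k$-equivalent to a link that bounds disjoint ribbon disks with one saddle each.
\end{enumerate}
\end{icor}

It was asked in \cite{CST} whether two links that cobound a Whitney tower concordance of degree $k$ are $C_k$-concordant. This much follows already from Proposition~\ref{prop:tower-to-clasper}, which adapts the argument of \cite{CST}. Our work lies in removing the concordances.

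Garoufalidis--Levine \cite{GL} and Conant--Teichner \cite{CT2} showed that surgery on a connected simple clasper with a loop preserves the concordance class of a knot. It is also shown in \cite{GL} that such surgeries do \emph{not} generate concordance. By Theorem~\ref{thm:main} they do generate it modulo $C_k$-equivalence, for every $k$ and in every $M$, and the smallest looped clasper suffices. For knots in $S^3$, Ng \cite{Ng} proved that the Arf invariant is the only finite type obstruction to being ribbon. For string links in the ball, Habegger and Masbaum \cite{HM} identified the rational finite type concordance invariants with the tree part of the Kontsevich integral. Here is a counterpart for all coefficients and all $M$.

\begin{icor}\label{cor:finite-type}
A finite type invariant of links in $M$, with values in any abelian group, is a concordance invariant if and only if it is unchanged by tadpole surgery.
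\end{icor}

\textbf{Other families of trees.}
Let $\cT$ be a set of framed trees labeled from $\{1,\dots,m\}$, with signs and vertex orientations ignored. A \emph{$\cT$-tower} is a Whitney tower concordance all of whose trees lie in $\cT$, and \emph{$\cT$-equivalence} is the equivalence relation generated by surgery on claspers with trees in $\cT$. A tree is \emph{linear} if each trivalent vertex is adjacent to a univalent one. The next result says exactly for which $\cT$ the concordances can be removed without using any trees outside $\cT$.

\begin{ithm}\label{thm:families}
For any set $\cT$ of framed trees, the following statements are equivalent:
\begin{enumerate}
\item In every $M$, two $m$-component links cobound a $\cT$-tower if and only if they are related by $\cT$-equivalences, tadpole surgeries and their inverses.
\item In every $M$, two $m$-component links $L,L'$ cobound a $\cT$-tower if and only if $L'$ is $\cT$-equivalent to a fusion of $L$.
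\item For each $i$, the set $\cT$ contains a linear tree all of whose labels are $i$.
\end{enumerate}
If (3) holds, then one band on each component suffices in (2), and (1) and (2) remain true when any twisted trees are added to $\cT$. If (3) fails, then (1) and (2) fail in $S^3$.
\end{ithm}

Thus self $C_k$-concordance, and its twisted version from \cite{CST}, are generated by their tree claspers together with tadpoles. The counterexample to (2) has $L$ knotted. We do not decide the case where (3) fails and $L$ is the unlink. For $\cT=\emptyset$ that case is the slice--ribbon problem.

To prove Theorem~\ref{thm:main} we confine a fusion to a handlebody, where it defines an element of one of Habiro's nilpotent groups of string links. This element depends polynomially on the crossings of the bands (Section~\ref{sec:string-links}). The main step, in Section~\ref{sec:tadpoles}, shows that the leading term of any such polynomial is detected by tadpoles.

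\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fusions}\label{sec:fusions}

This section sets up the band descriptions of ribbon concordances. We work in the smooth category. Links are oriented and have $m$ ordered components. A \emph{tangle} is a properly embedded oriented $1$-manifold in a compact oriented $3$-manifold, considered up to isotopy rel boundary. We write $[d]=\{1,\dots,d\}$.

\subsection{Presentations}

\begin{defn}
A \emph{presentation} over a tangle $\tau$ consists of disjoint disks $D_1,\dots,D_n$ in the complement of $\tau$ and disjoint bands $B_1,\dots,B_n$, with $B_j$ joining $\partial D_j$ to $\tau$. The bands meet $\tau\cup\bigcup\partial D_j$ only in their ends, or \emph{feet}, and they cross the interiors of the disks transversely in \emph{ribbon singularities}. The band sum $\tau'$ of $\tau$ with the circles $\partial D_j$ is a \emph{fusion} of $\tau$, and we write $\tau\leq\tau'$.
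\end{defn}

Bands are taken to be thin and are identified with their framed cores. Since feet can be slid, we get the same fusions if we allow bands between the circles, provided that the components and bands form trees which each contain one component of $\tau$. We have $\tau\leq\tau'$ exactly when there is a concordance from $\tau$ to $\tau'$ with only births and saddles. In particular $\leq$ is transitive.

If no band meets the interior of $D_j$, then $D_j$ and $B_j$ can be \emph{deleted} without changing the fusion, by an isotopy across the embedded disk $D_j\cup B_j$.

\begin{lem}\label{lem:normal-form}
Let $P_1,\dots,P_m\subset M\times[0,1]$ be disjoint properly embedded connected planar surfaces. Suppose that $\partial P_i$ consists of a non-empty link $K_i\subset M\times 0$ and the $i$th component of a link $L'\subset M\times 1$. Then some fusion $L''$ of $L'$ is a band sum of the split union of $\bigcup K_i$ with an unlink, in such a way that the circles and bands making up $L''_i$ form a tree containing all circles of $K_i$.
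\end{lem}

\begin{proof}
Reorder the critical points of the height function, as in \cite{KSS}, so that the births come first, then all saddles as disjoint bands in one level, and then the deaths. Since $P_i$ is connected, its bands connect all of its circles just below that level. Choose a spanning tree of bands for each $i$, perform these saddles first, and call the result $L''$. The part of $P_i$ above $L''$ is connected and planar with two boundary circles, so it is an annulus. Read downward from $L'$, it has only births and saddles.
\end{proof}

\subsection{Elementary changes and lassos}

\begin{defn}
An \emph{elementary change} of a presentation is one of these local moves:
\begin{itemize}
\item[(a)] passing a band through $\tau$;
\item[(b)] passing a band through a circle $\partial D_j$;
\item[(c)] passing a band through a band, possibly itself;
\item[(d)] giving a band a full twist.
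\end{itemize}
\end{defn}

Each of them alters the fusion by crossing changes inside a ball.

A \emph{lasso} is a presentation with one disk $D$, one band and exactly one ribbon singularity. These are the one-band cases of the simple-ribbon fusions of \cite{KST}. Orient $\partial D$ as part of the fusion, and orient the core of the band from $D$ to $\tau$. The \emph{sign} of the lasso is the sign of the intersection of the core with $D$. Its \emph{loop} follows the core from $\partial D$ to the singularity and closes up inside $D$.

\begin{lem}\label{lem:lassos}
Let $\tau$ be an arc in a solid torus $Y$. Two lassos over $\tau$ with the same sign and homotopic loops are related, through lassos, by isotopies and elementary changes of kinds (a), (c) and (d).
\end{lem}

\begin{proof}
Shrink $D$ into a small ball, the \emph{head}, which also contains the beginning of the core and its passage through $D$. Heads of the same sign are diffeomorphic. Outside the head the core consists of a loop arc and of a tail running to $\tau$. By pulling the heads along the tails we make the heads and tails of the two lassos agree. As $\pi_1Y$ is abelian, the loop arcs are then homotopic rel endpoints outside the head. A generic homotopy consists of isotopies and changes (a) and (c). Once the cores agree, the bands differ by full twists, because both respect the orientations of $\tau$ and $\partial D$.
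\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Claspers}\label{sec:claspers}

This section collects the clasper calculus that we need and identifies tadpole surgeries as special lassos.

\subsection{Conventions}
We follow the terminology and sign conventions of \cite[Sec.~1--3]{CST}. A \emph{tree clasper} on a tangle $\tau$ is either \emph{simple} or \emph{twisted}. In a simple clasper each leaf has a $0$-framed cap meeting $\tau$ once. In a twisted clasper one cap is instead disjoint from $\tau$ and has non-zero framing. The claspers in a \emph{collection} $\cC$, taken with their caps, are disjoint, and $\tau^{\cC}$ is the result of surgery.

The forest $t(\cC)$ has a signed framed tree for each simple clasper and a twisted tree $\omega\cdot J^\infty$ for each twisted one. As in the splitting lemma \cite[Lem.~2.7]{CST}, we identify $\omega\cdot J^\infty$ with $|\omega|$ copies of $\pm J^\infty$. A framed tree of \emph{degree} $k$ has $k+1$ univalent vertices. Surgeries on simple claspers of degree $\geq k$ generate \emph{$C_k$-equivalence}, written $\sim_k$.

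\begin{thm}[Habiro \cite{Hab}]\label{thm:habiro}
The following hold in any compact oriented $3$-manifold.
\begin{enumerate}
\item If $\tau\sim_k\tau'$, then $\tau'=\tau^{\cC}$ for a collection $\cC$ of simple claspers of degree $k$ \textup{(Prop.~3.7, Thm.~3.17)}.
\item Let $T,T'$ be disjoint simple claspers on $\tau$ of degrees $a,b$. Sliding a leaf of $T$ past a leaf of $T'$, or passing an edge of $T$ through an edge of $T'$, changes $\tau^{T\cup T'}$ by a $C_{a+b}$-equivalence \textup{(Props.~4.4, 4.6)}.
\item Finite type invariants of degree $<k$ are invariants of $C_k$-equivalence \textup{(Cor.~6.8)}.
\end{enumerate}
\end{thm}

\subsection{Sweeping}\label{subsec:sweeping}
Surgery on a tree clasper replaces one tangle by another in a ball neighborhood of the clasper and its caps. Suppose that two simple leaves are adjacent to the same trivalent vertex, and form a smaller clasper by replacing this fork with one simple leaf. Then the original move is the \emph{double} of the smaller one: on both sides of the move, the strand through the new leaf is replaced by two clasped arcs running along it. See \cite[Move~10, Sec.~7.1]{Hab} and \cite[Sec.~2]{TY}.

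For simple claspers the next lemma is standard \cite[Sec.~3]{Hab}.

\begin{lem}\label{lem:sweep}
Let $\cC$ be a collection of tree claspers on $\tau$, and let $N$ be the union of their balls. Any tree claspers, tadpoles, or disks and bands on $\tau^\cC$ can be moved off $N$ by an ambient isotopy preserving $\tau^\cC$. Consequently:
\begin{enumerate}
\item Successive surgeries on tree claspers amount to surgery on one collection with the same total forest.
\item A fusion of $\tau^\cC$ has the form $\tau_1^\cC$ for a fusion $\tau_1$ of $\tau$. The same holds for tadpole surgery in place of fusion.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that $\tau^\cC$ meets each ball in a trivial (boundary parallel) tangle. A clasper without trivalent vertices performs a crossing change or, if twisted, twists a single strand. Any other tree clasper has a fork of two simple leaves, and doubling a strand keeps a tangle trivial. So the claim follows by induction.

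Each ball, with its arcs, is therefore a regular neighborhood of a tree that meets each arc in one point. The objects to be moved can be shrunk into a thin neighborhood of a graph, and this graph generically misses those trees. Now push outward from the trees.
\end{proof}

\subsection{Tadpoles}
Cutting the loop of a tadpole \cite[Move~2]{Hab} presents it as a Y-shaped clasper with one simple leaf, whose other two leaves $\alpha,\beta$ form a small $0$-framed Hopf link. Both Hopf links are allowed. They differ by a half twist in the loop.

\begin{lem}\label{lem:tadpole}
Surgery on a tadpole is the fusion along a lasso in a neighborhood of the tadpole. For an arc in a solid torus $Y$, every choice of a sign and of a generator of $\pi_1Y$ occurs as the sign and loop of such a lasso.
\end{lem}

\begin{proof}
Surgery on a Y-shaped clasper with a simple leaf pushes $\tau$ across a genus one surface, whose two bands $b_\alpha,b_\beta$ follow the other two edges and framed leaves. This is the class two case of the correspondence between claspers and grope cobordisms in \cite{CT1}. Shorten the edge of $\alpha$, so that the edge of $\beta$ runs around the loop of the tadpole.

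Without $b_\beta$, the surface is a small flat annulus with core $\alpha$, attached to $\tau$ along an arc of its outer boundary. Pushing $\tau$ across it gives an isotopic copy of $\tau$ together with the boundary of the hole $D$. The band $b_\beta$ joins the two boundary circles of the annulus. It leaves $\partial D$, runs around the loop, crosses $D$ once at the Hopf clasp, and returns. This is a lasso whose loop is that of the tadpole. Switching to the other Hopf link reverses its sign, and the loop can be sent around $Y$ in either direction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{String links}\label{sec:string-links}

This section places fusions inside a nilpotent group and proves the polynomial property used in Sections~\ref{sec:tadpoles} and~\ref{sec:bands}.

\subsection{Habiro's groups}
Fix $k\in\N$. Let $\Sigma$ be a disk with finitely many holes, and let $\one=\{p_1,\dots,p_m\}\times[0,1]$ be the trivial string link in $\Sigma\times[0,1]$. Let $G$ be the monoid, under stacking, of $C_k$-equivalence classes $[\sigma]$ of string links $\sigma\sim_1\one$. Let $G_j\subset G$ consist of the classes of string links $\sigma\sim_j\one$, and put $G_0=G$. Then $G_j$ is trivial for $j\geq k$. By \cite[Thm.~5.4]{Hab}, \emph{$G$ is a nilpotent group, the $G_j$ are subgroups with $[G_i,G_j]\subset G_{i+j}$, and $G$ is finitely generated if $\Sigma$ is a disk.}

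\begin{lem}\label{lem:localize}
If $L\leq L_1$ in $M$, then some $\Sigma\times[0,1]\subset M$ meets $L$ in $\one$, with one strand on each component, so that $L_1$ is obtained by replacing $\one$ with a fusion of $\one$.
\end{lem}

\begin{proof}
Move the feet into one short arc on each component of $L$. Take a regular neighborhood of these arcs, the disks and the bands, and make it connected by adding tubes that miss $L$. This is a handlebody in which the $m$ arcs are simultaneously boundary parallel. Such a pair is determined by $m$ and the genus, so it has the form $(\Sigma\times[0,1],\one)$.
\end{proof}

\begin{defn}
Let $R\subset G$ be the set of classes of fusions of $\one$. Let $H\subset R$ be the submonoid generated by the classes $[\one^\Theta]$, for all tadpoles $\Theta$ on $\one$.
\end{defn}

Write $\bar\sigma$ for the reflection of $\sigma$ in $\Sigma\times\frac12$, with its orientation reversed.

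\begin{lem}\label{lem:groups}\
\begin{enumerate}
\item $\bar\sigma\sigma$ is a fusion of $\one$ for every $\sigma$, and $R$ is a subgroup of $G$.
\item $H$ is invariant under conjugation, and $[\sigma]^{-1}[\sigma^\Theta]\in H$ for each tadpole $\Theta$ on a string link $\sigma\sim_1\one$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Prolong $\sigma$ vertically to $\Sigma\times[0,\infty)$ and consider the surface
\[
\{(p,h\cos\theta,h\sin\theta)\;:\;(p,h)\in\sigma,\ 0\leq\theta\leq\pi\}.
\]
Its slices where the last coordinate is $1$ and $0$ are $\one$ and $\bar\sigma\sigma$. In between, that coordinate is strictly concave in $\theta$, so it has no local minima. Hence $\one\leq\bar\sigma\sigma$.

Clearly $R$ is a submonoid. Given a fusion $\rho$ of $\one$, choose $\sigma$ with $\rho\sigma\sim_k\one$. Reflecting gives $\bar\sigma\bar\rho\sim_k\one$. So the fusion $(\sigma\bar\sigma)\bar\rho$ represents $[\rho]^{-1}$.

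(2) If $\tau\sim_k\one$ and $\Theta$ is a tadpole on $\tau$, then $[\tau^\Theta]$ is one of the generators of $H$, by Theorem~\ref{thm:habiro}(1) and Lemma~\ref{lem:sweep}(2). Let $\sigma'$ represent $[\sigma]^{-1}$. Both claims follow by applying this to $\tau=\sigma'\cdot\one\cdot\sigma$, with the tadpole on the second or the third factor.
\end{proof}

\subsection{Cubes}
A \emph{$d$-cube} is a family of string links $(\sigma_A)_{A\subset[d]}$ of the following form. We are given $\sigma_\emptyset\sim_1\one$ and $d$ sets of crossing changes, possibly empty and all in disjoint balls, and $\sigma_A$ results from making the changes in the sets indexed by $A$.

Fix a total order on the subsets of $[d]$ that refines inclusion. Then there are unique $c_B\in G$ with
\begin{equation}\label{eq:cube}
[\sigma_A]=\prod_{B\subset A}c_B\qquad\text{for all }A\subset[d],
\end{equation}
where the factors are taken in increasing order.

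\begin{lem}\label{lem:cube}
For any cube, $c_B\in G_{|B|}$ for all $B$.
\end{lem}

The first half of the proof is a separation argument of the kind used in \cite{Gu,Hab,Mas}. The second half is the usual normal form in a Host--Kra cube group \cite{HK}.

\begin{proof}
For $g\in G_{|B|}$, let $g^B$ be the function on subsets $A\subset[d]$ whose value is $g$ if $B\subset A$ and $1$ otherwise. Let $\Pi$ be the group that these functions generate under pointwise multiplication.

\textbf{Step 1: The function $A\mapsto[\sigma_A]$ lies in $\Pi$.}
Consider collections $F$ of simple claspers on $\one$ in which each clasper $T$ carries a set $B(T)\subset[d]$ with $|B(T)|\leq\deg T$. Put $F_A=\{T\in F: B(T)\subset A\}$. By Lemma~\ref{lem:sweep} we have $\sigma_A=\one^{F_A}$ for such a collection of degree one claspers. We show that $A\mapsto[\one^{F_A}]$ lies in $\Pi$ for every $F$. Claspers of degree $\geq k$ are discarded whenever they appear.

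Suppose that $T$ is moved past $T'$ as in Theorem~\ref{thm:habiro}(2). Apply that theorem and Lemma~\ref{lem:sweep} in a neighborhood of $T$, $T'$ and the move which misses the other claspers. We obtain a collection $E$ of claspers of degree $\deg T+\deg T'$ such that surgery on $T\cup T'$ before the move equals surgery on $T\cup T'\cup E$ after it. Give the members of $E$ the set $B(T)\cup B(T')$. If $A$ does not contain this set, then at most one of $T,T'$ lies in $F_A$, and the move is an isotopy of $F_A$. So all the string links $\one^{F_A}$ are unchanged.

Now choose $T\in F$, prolong $\one$ downward, and translate $T$ vertically downward. In general position each other clasper is met finitely often, in the two ways just discussed. Meeting $T'$ creates finitely many claspers of degree greater than those of $T$ and $T'$. As degrees stay below $k$, only finitely many claspers are ever created, and eventually $T$ lies below all of them. Then
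\[
[\one^{F_A}]=g^{B(T)}(A)\cdot[\one^{F'_A}],\qquad g=[\one^T]\in G_{|B(T)|},
\]
where $F'$ arises from $F$ by replacing $T$ with finitely many claspers of larger degree. Repeating this must end with the empty collection.

\textbf{Step 2: Ordering the factors.}
We have $[g^B,h^{B'}]=[g,h]^{B\cup B'}$, and $[g,h]\in G_{|B|+|B'|}\subset G_{|B\cup B'|}$. So the functions $h^{B'}$ with $B'$ later than a given $B$ generate a normal subgroup of $\Pi$. Working through the sets $B$ in increasing order, we can thus write any element of $\Pi$ as an ordered product $\prod_B (g_B)^B$ with $g_B\in G_{|B|}$. By uniqueness in \eqref{eq:cube}, $c_B=g_B$.
\end{proof}

\begin{cor}\label{cor:cube}
Let $(\sigma_A)$ be a $k$-cube.
\begin{enumerate}
\item The class $[\sigma_{[k]}]$ is determined by the classes $[\sigma_A]$ with $A\neq[k]$.
\item If all $[\sigma_A]$ lie in $R$, then $\sum_A(-1)^{|A|}\phi[\sigma_A]=0$ for every homomorphism $\phi$ from $R$ to an abelian group.
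\end{enumerate}
\end{cor}

\begin{proof}
We have $c_{[k]}=1$, which gives (1). In (2) all $c_B$ lie in $R$ by induction, and the sum equals $\pm\phi(c_{[k]})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From fusions to tadpoles}\label{sec:tadpoles}

This section proves the result behind statements (2) and (4) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:generate}
The group $R$ is generated by $H$. If $\Sigma$ is a disk, then $R=H$.
\end{thm}

\subsection{Marked presentations}
Let $v$ be a function from the isotopy classes of fusions of $\one$ to an abelian group. A \emph{presentation with $d$ marks} is a presentation $P$ over $\one$ together with $d$ elementary changes in disjoint small balls. For $A\subset[d]$ let $P_A$ be the fusion obtained after making the changes in $A$, and put
\[
v(P)=\sum_{A\subset[d]}(-1)^{|A|}\,v(P_A).
\]
We say that $v$ has \emph{type $\leq d$} if it vanishes on all presentations with $d+1$ marks.

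Suppose that in each of $d$ disjoint balls we prescribe a whole sequence of elementary changes. By telescoping, the corresponding alternating sum equals a sum of terms $v(P)$, where each $P$ has one mark taken from each sequence. We call this \emph{expanding}. In particular, such a sum over $d+1$ balls vanishes if $v$ has type $\leq d$.

We take the ball of a mark of kind (b) to contain one ribbon singularity in one of its two states and none in the other. The balls of the other marks miss the disks. Call $P$ \emph{clean} if it has no ribbon singularities outside the marks. If $v$ has type $\leq d$ and $P$ has $d$ marks, then $v(P)$ is unaffected by elementary changes outside the marks. So we can make $P$ clean without changing $v(P)$, by pushing the unmarked singularities off their disks.

\begin{prop}\label{prop:constant}
Let $v$ have type $\leq d$ for some $d$. Suppose that either $v$ is unchanged by tadpole surgery, or $v$ is real-valued and never decreases under tadpole surgery. Then $v$ is constant.
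\end{prop}

The first two steps below are in the spirit of the reduction of ribbon $2$-knots to wheels by Habiro and Shima \cite{HS}.

\begin{proof}
If $d=0$, then $v$ is constant, since removing all ribbon singularities turns any fusion into $\one$. So by induction it suffices to take $d\geq1$ and show that $v(P)=0$ for every clean $P$ with $d$ marks.

\textbf{Step 1: We may assume that each circle $\partial D_j$ carries exactly one mark.}
If $\partial D_j$ carries no mark, then $D_j$ and $B_j$ can be deleted from every $P_A$. If $B_j$ takes part in some mark, then that mark has no effect and $v(P)=0$. Otherwise we delete $D_j$ and $B_j$ from $P$.

Suppose that $\partial D_j$ carries $r\geq2$ marks. Slit $D_j\cup B_j$ along $r-1$ disjoint arcs which start on $\partial D_j$ between consecutive marks, avoid the ribbon singularities in $D_j$, and run down $B_j$ to $\one$. This gives $r$ disks with $r$ parallel bands. The interiors of the slits miss the string link $P_A$, so each $P_A$ changes only by an isotopy.

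Do this for all $j$. Each mark becomes a sequence of elementary changes. For a mark of kind (b), all of them are of kind (b) and take place on the same new circle. For the other marks, none is of kind (b). Expanding and cleaning therefore gives clean presentations with exactly one mark on each circle. There is at least one circle, since every mark involves a band.

\textbf{Step 2: We may assume that the mark on $\partial D_1$ involves $B_1$.}
We use induction on the number $n$ of disks, the case $n=1$ being clear. Suppose that this mark passes a different band $B'$ through $\partial D_1$. Then $E=D_1\cup B_1$ is an embedded disk in every state, and its interior meets $P_A$ at most inside this mark.

Slide the mark along $\partial E$, down one side of $B_1$, and onto $\one$. This is an isotopy of each $P_A$, and it turns the mark into one of kind (a). It draws out a finger of $B'$, whose two strands miss $E$ and follow $B_1$ through all the other marks in which $B_1$ takes part. No band meets $D_1$ any more, so we delete $D_1$ and $B_1$.

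The marks that involved $B_1$ have become sequences of elementary changes of the finger. As in Step~1, a mark of kind (b) gives changes of kind (b) on the same circle, and the other marks give none of kind (b). Expanding and cleaning gives clean presentations with $n-1$ disks and exactly one mark on each circle.

\textbf{Step 3: Comparison with tadpoles.}
Now $D_1\cup B_1$ is a lasso $\lambda_0$ in one state of the mark on $\partial D_1$, and it can be deleted in the other state. Let $Y$ be a thin regular neighborhood of $\lambda_0$ that contains this mark. It is a solid torus meeting the rest of the fusion in one arc of $\one$, and the loop of $\lambda_0$ generates $\pi_1Y$. Number the other marks $1,\dots,d-1$. Those that involve $B_1$ are regarded as moving or twisting a short segment of $Y$, with everything inside it.

An elementary change inserts a full twist, either in a band or between two strands. So it can be applied any integer number of times. For $\bn\in\Z^{d-1}$, apply the $j$th mark $n_j$ times and let $F_\bn$ be the fusion with $D_1$ and $B_1$ omitted. For any lasso $\lambda$ in $Y$, let $F^\lambda_\bn$ be the result of inserting $\lambda$ in the repositioned $Y$, and put
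\[
f_\lambda(\bn)=v(F_\bn^\lambda)-v(F_\bn).
\]
Let $\partial_j$ be the forward difference in $n_j$. An \emph{$e$-fold difference} is a composite of $e$ of these, with repetitions allowed. Then
\begin{equation}\label{eq:difference}
v(P)=\pm\,\partial_1\cdots\partial_{d-1}f_{\lambda_0}(0).
\end{equation}
We claim:
\begin{itemize}
\item[(i)] All $d$-fold differences of $f_\lambda$ vanish.
\item[(ii)] The $(d-1)$-fold differences of $f_\lambda$ depend only on the sign of $\lambda$ and the homotopy class of its loop.
\item[(iii)] They are negated when the sign of $\lambda$ is reversed.
\end{itemize}

By an isotopy in $Y$, the band of $\lambda$ runs straight through the marked segments, while its disk and any given elementary change lie outside them. Then each $\partial_j$ amounts to a sequence of elementary changes in a ball, and repeated differences use disjoint balls along the same twist region. Moreover $f_\lambda$ is itself an alternating sum over one ball, in which the singularity of $\lambda$ is removed. So a $d$-fold difference of $f_\lambda$ is an alternating sum over $d+1$ balls, which proves (i).

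If the lassos $\lambda,\lambda'$ differ by a change of kind (a), (c) or (d), then $f_\lambda-f_{\lambda'}$ is an alternating sum over two balls, so its $(d-1)$-fold differences vanish. With Lemma~\ref{lem:lassos} this proves (ii).

Finally, take the change that removes the singularity of $\lambda$ and apply it twice. The result is a lasso $\lambda'$ with the same loop and the opposite sign. The sum $f_\lambda+f_{\lambda'}=v(F^\lambda_\bn)-2v(F_\bn)+v(F^{\lambda'}_\bn)$ is again an alternating sum over two balls. This proves (iii).

By Lemma~\ref{lem:tadpole} there are tadpoles in $Y$ whose lassos $\theta,\theta'$ have the loop of $\lambda_0$, where $\theta$ has the sign of $\lambda_0$ and $\theta'$ has the opposite sign. If $v$ is unchanged by tadpole surgery, then $f_\theta=0$, so $v(P)=0$ by (ii) and \eqref{eq:difference}.

In the real-valued case, (i) shows that $f_\theta$ and $f_{\theta'}$ are polynomials of degree $\leq d-1$. Both are non-negative on $\Z^{d-1}$. Their homogeneous parts of degree $d-1$ are the limits of $f(N\bn)/N^{d-1}$ as $N\to\infty$, so they are non-negative too. By (iii) these parts are negatives of each other, so they vanish. Again $v(P)=0$ by (ii) and \eqref{eq:difference}.
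\end{proof}

\subsection{Proof of Theorem~\ref{thm:generate}}
Let $\phi$ be a homomorphism from $R$ to an abelian group, and put $v(\rho)=\phi[\rho]$. By Corollary~\ref{cor:cube}(2), $v$ has type $\leq k-1$. By Lemma~\ref{lem:groups}(2), a tadpole surgery changes $v$ by an element of $\phi(H)$. So Proposition~\ref{prop:constant} gives $\phi=0$ whenever $\phi(H)=0$, and also whenever $\phi$ is real-valued and non-negative on $H$.

The subgroup $\langle H\rangle$ is normal in $R$. By the first case, the nilpotent group $R/\langle H\rangle$ has trivial abelianization. Hence $R=\langle H\rangle$.

Now let $\Sigma$ be a disk, so that $R$ is finitely generated, and suppose that $H\neq R$. Then $H$ is strictly larger than the normal subgroup $U=H\cap H^{-1}$. Let $Q$ be the quotient of $R/U$ by its torsion subgroup. If $h,h'\in H$ and $hh'$ is trivial in $Q$, then a positive power of $hh'$ lies in $U$, so $h\in U$. Thus the image of $H$ is the positive cone of a non-trivial bi-invariant partial order on $Q$.

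By a theorem of Mal'cev \cite{Mal}, every bi-invariant partial order on a torsion-free nilpotent group extends to a bi-invariant total order. Being finitely generated, $Q$ then has a largest proper convex subgroup. The quotient by it is Archimedean, so it embeds in $\R$ as an ordered group by H\"older's theorem. This gives a non-zero $\phi\colon R\to\R$ that is non-negative on $H$, contradicting the second case. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reducing the number of bands}\label{sec:bands}

This section proves the result behind statement (3) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:one-band}
Every fusion $\rho$ of $\one$ is $C_k$-equivalent to a fusion with exactly one band on each strand.
\end{thm}

\begin{proof}
Trivial bands can be added freely. So it suffices to consider two bands $B,B'$ with adjacent feet on one strand, and to lower the number of bands on that strand by one. Let $D,D'$ be their disks. Slide the foot of $B'$ along a side of $B$ onto $\partial D$, so that $B'$ joins $\partial D'$ to $\partial D$.

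\textbf{Special case: $B'$ misses the interior of $D$.}
An isotopy across the embedded disk $D\cup B'$ takes the band sum of $\partial D$ and $\partial D'$ to $\partial D'$, fixing $\one$ and the other circles. So after the band sum along $B'$ we again have $\one$ and a split unlink, with one circle fewer. The remaining bands present $\rho$ as required.

\textbf{General case.}
Let $\Lambda$ be the tangle obtained by making all band sums except the one along $B'$. We isotope $B'$ in the complement of $\Lambda$ in $k$ rounds. Let $\gamma_0$ be the core of $B'$.

In round $j$ we are given a family $\gamma_{j-1}$ of disjoint arcs. Push its intersections with the interior of $D$ off $D$, across $\partial D$ near a corner of $B$, and call the resulting arcs $\delta_{j-1}$. Up to isotopy, $\gamma_{j-1}$ is obtained from $\delta_{j-1}$ by pushing out short fingers whose tips clasp $\partial D$. These are the fingers and clasps of \emph{generation $j$}. If $j=k$ we stop.

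If $j<k$, slide these clasps along $\Lambda$, down a side of $B$ and onto $\one$, stopping short of the earlier clasps. This is an isotopy of $\gamma_{j-1}$ that avoids $\Lambda$ and $\delta_0,\dots,\delta_{j-2}$. The fingers of generation $j$ now run beside $B$, and we let $\gamma_j$ be the family of arcs that guide them. These arcs may cross $D$, because $B$ may. We keep the fingers very thin and let them follow all later motions of $\gamma_j$.

In the end $B'$ lies in a thin neighborhood of $\delta_0\cup\dots\cup\delta_{k-1}$ and the clasps. It meets the interior of $D$ only at the clasps of generation $k$. For $A\subset[k]$, let $\sigma_A$ be the string link obtained by opening all clasps whose generation is not in $A$. Opening a clasp is a set of crossing changes in a small ball, so this is a $k$-cube. We have $\sigma_{[k]}=\rho$, and the special case applies to $\sigma_{[k-1]}$.

Suppose that $j\notin A$ for some $j<k$. Then the fingers of generation $j$ have free tips. They can be retracted along their guiding arcs, however those arcs are embedded. The later generations affect only the embedding of those arcs, so $\sigma_A$ is isotopic to $\sigma_{A\setminus\{k\}}$. Hence the two $k$-cubes $(\sigma_A)$ and $(\sigma_{A\setminus\{k\}})$ have the same classes for all $A\neq[k]$. Corollary~\ref{cor:cube}(1) gives $\rho\sim_k\sigma_{[k-1]}$.
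\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Clasper surgery and Whitney towers}\label{sec:towers}

This section proves Theorem~\ref{thm:main} and its corollaries. A \emph{Whitney tower concordance} from $L$ to $L'$ is a Whitney tower on immersed annuli in $M\times[0,1]$ that join $L\times0$ to $L'\times1$. We orient the product so that its boundary is $M\times 1-M\times 0$.

\subsection{From Whitney towers to clasper surgery}
The next proof adapts that of \cite[Thm.~5.1]{CST} to a pair of links.

\begin{prop}\label{prop:tower-to-clasper}
Let $\cW$ be a Whitney tower concordance from $L$ to $L'$. Then there is a collection $\cC$ of tree claspers on a fusion $L_1$ of $L$ such that $t(\cC)=t(\cW)$ and $L_1^\cC$ is a fusion of $L'$.
\end{prop}

\begin{proof}
We use \cite[Lems.~2.7, 4.1, 4.2, 4.3]{CST}, which apply in any $4$-manifold. After splitting $\cW$ and doing the Whitney moves on clean framed Whitney disks, they provide disjoint $4$-balls, one for each tree of $t(\cW)$, containing all Whitney disks and all intersections. Each ball meets the annuli in disks. The boundaries of these disks form the result of surgery on an unlink along a clasper with the given signed tree.

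Join the balls to $M\times0$ by arcs that miss $\cW$, and remove the balls and neighborhoods of the arcs. What remains is again $M\times[0,1]$, and it contains $m$ disjoint embedded connected planar surfaces. They run from a split union $L\sqcup O^\cC$ to $L'$, where $O$ is an unlink and $t(\cC)=t(\cW)$.

By Lemma~\ref{lem:normal-form}, some fusion of $L'$ is a band sum of $L\sqcup O^\cC\sqcup U$ along trees of bands, with $U$ a split unlink. By Lemma~\ref{lem:sweep} we may assume that $U$ and the bands miss the balls of $\cC$. The same bands then turn $L\sqcup O\sqcup U$ into the required fusion $L_1$.
\end{proof}

\subsection{From clasper surgery to Whitney towers}

\begin{prop}\label{prop:clasper-to-tower}
For a tree clasper $C$ on $L$, there is a Whitney tower concordance from $L$ to $L^C$ with forest $t(C)$.
\end{prop}

\begin{proof}
Pinch a small circle off $L$ at each simple leaf. This exhibits $L^C$ as a band sum of a split union $L\sqcup O^C$, with one band for each component of the unlink $O$. By \cite[Thm.~5.3]{CST}, the link $O^C$ bounds a Whitney tower in a $4$-ball with forest $t(C)$. Join its disks to $L\times[0,1]$ by the bands.
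\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fusions give embedded concordances, and by Lemma~\ref{lem:tadpole} so do tadpole surgeries. Stacking these with the towers of Proposition~\ref{prop:clasper-to-tower} shows that each of (2), (3) and (4) implies (1).

Assume (1), and take $L\leq L_1$ and $L'\leq L_1^\cC$ from Proposition~\ref{prop:tower-to-clasper}. By Lemma~\ref{lem:localize}, $L_1^\cC$ is obtained by inserting a fusion $\rho$ of $\one$ into $L'$. By Lemma~\ref{lem:groups}(1) there is a fusion $\rho'$ of $\one$ with $\rho\rho'\sim_k\one$. Inserting $\rho\rho'$ instead gives a fusion of $L_1^\cC$ that is $C_k$-equivalent to $L'$. By Lemma~\ref{lem:sweep}(2) it has the form $L_2^\cC$ with $L_1\leq L_2$. Thus
\[
L\leq L_2,\qquad L_2^\cC\sim_k L',\qquad t(\cC)\equiv_k t.
\]
By Theorem~\ref{thm:habiro}(1) and Lemma~\ref{lem:sweep}(1), $L'$ is obtained from \emph{any} link $C_k$-equivalent to $L_2$ by surgery on a collection with forest $\equiv_k t$. It remains to describe $L_2$ up to $C_k$-equivalence.

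By Lemma~\ref{lem:localize}, $L_2$ is obtained by inserting a fusion $\eta$ of $\one$ into $L$. Theorem~\ref{thm:one-band} now gives (3). By Theorem~\ref{thm:generate}, $[\eta]$ is a product of classes $[\one^\Theta]^{\pm1}$. Representatives of consecutive partial products are related by $C_k$-equivalences and one tadpole surgery or its inverse. This gives (2).

Finally let $M=S^3$. Choose a ball that meets each component of $L$ in one arc and misses the disks and bands of $L_2$. In the complementary ball $D^2\times[0,1]$, the links $L$ and $L_2$ become string links $\sigma\leq\sigma_2$. Both $\bar\sigma\sigma$ and $\bar\sigma\sigma_2$ are fusions of $\one$, so
\[
[\sigma]^{-1}[\sigma_2]=[\bar\sigma\sigma]^{-1}[\bar\sigma\sigma_2]\in R=H.
\]
Hence $\sigma_2\sim_k\sigma\cdot\one^{\Theta_1}\cdots\one^{\Theta_r}$. This is surgery on disjoint tadpoles, which gives (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unlink}]
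A Whitney tower in $B^4$ becomes a Whitney tower concordance from the unlink when we remove a ball that meets each of the $m$ disks in a small subdisk. Capping off reverses this. In a tower of degree $k$ we may delete all Whitney disks of order $\geq k$, after which the forest has only framed trees of degree $\geq k$. Now apply Theorem~\ref{thm:main} with $t=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite-type}]
Tadpole surgery preserves the concordance class. Conversely, take $k$ larger than the degree of the invariant, and use Theorem~\ref{thm:main}(2) with $t=\emptyset$ together with Theorem~\ref{thm:habiro}(3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:families}}\label{sec:families}

This section treats general families of trees and then proves the remaining sharpness statements. The obstruction at a root of unity, and the knot that realizes it, are taken from \cite{GL}.

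\subsection{Families containing linear trees}
Suppose that $\cT$ contains, for each $i$, a linear tree of degree $k_i$ labeled only by $i$. Put $k=k_1+\dots+k_m$. We claim that $C_k$-equivalence implies $\cT$-equivalence.

A tree of degree $k$ has $k+1$ univalent vertices, so some label $i$ occurs at least $k_i+1$ times. Surgery on a simple clasper of degree $\geq2$ can be replaced by two surgeries whose trees have one chosen leaf removed, compare \cite[Lem.~1.2]{FY}. Indeed, a Y-shaped move consists of two crossing changes between any two of its three strands, and the general case follows by doubling those two strands as in Section~\ref{subsec:sweeping}. So we may pass to claspers of degree $k_i$ with all leaves on the $i$th component. Surgery on such a clasper is realized, inside its ball, by surgeries on linear claspers of the same degree \cite[Lem.~2.2]{TY}. There is only one linear tree of each degree, so the claim follows.

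Given a $\cT$-tower, apply Theorem~\ref{thm:main} with this $k$. Each resulting tree clasper has its tree in $\cT$ or is simple of degree $\geq k$, so it gives a $\cT$-equivalence. This proves the ``only if'' parts of (1) and (2), with one band on each component. The ``if'' parts follow from Proposition~\ref{prop:clasper-to-tower}, turning towers upside down where needed. Nothing changes if $\cT$ also contains twisted trees.

\subsection{Alexander polynomials}
Let $K$ be a knot in $S^3$, or a knot in the exterior of an unknot $A$ that has linking number one with $A$. Let $\Delta_K$ be the symmetrized Alexander polynomial of $K$ or of $K\cup A$, normalized to take the value $1$ when all variables are $1$. We use the variable $x$ for $K$ and $y$ for $A$, and put $y=1$ if there is no $A$. A bar inverts the variables.

\begin{lem}\label{lem:alexander}
If $K\leq K'$, then $\Delta_{K'}=\Delta_K\,\varphi\,\bar\varphi$ for some Laurent polynomial $\varphi$. For a lasso,
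\[
\varphi=1+\epsilon\,y^ax^b(x-1)
\]
with $\epsilon=\pm1$ and $b\in\Z$, where $\pm a$ is the linking number of its loop with $A$.
\end{lem}

\begin{proof}
This is the Fox--Milnor argument. The exterior $E$ of the ribbon concordance (a product on $A$) is built from the exterior $X$ of its initial end by adding a $1$-handle for each disk and a $2$-handle for each band. So the torsion of $(E,X)$ is the determinant $\varphi$ of the Fox derivatives of the new relators with respect to the new generators, and $\varphi(1,1)=\pm1$. By duality \cite{Mi}, the torsion of $E$ relative to its other end is $\bar\varphi^{-1}$. Computing the torsion of $E$ from both ends gives the first formula.

For a lasso there is one new generator $z$ and one relation $z=w\mu w^{-1}$. Here $\mu$ is a meridian of $K$ and $w=g\,z^{\pm1}g'$, with $g,g'\in\pi_1X$ and $g$ represented by the loop. So $\varphi=1+(x-1)\,\partial w/\partial z$, and $\partial w/\partial z$ is the image of $g$ or of $-gz^{-1}$.
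\end{proof}

\subsection{The remaining families}
Suppose that $\cT$ contains no linear tree labeled only by $i$. Let $\zeta=e^{\pi\sqrt{-1}/5}$, and consider the following property of a link in $S^3$: \emph{the Alexander polynomial of the $i$th component vanishes at $\zeta$.}

A simple clasper with a leaf on another component does not change the $i$th component as a knot. One with a trivalent vertex adjacent to no leaf preserves its S-equivalence class \cite[Thm.~4]{GL}, \cite{CT1}, and hence its Alexander polynomial. So the property is invariant under $\cT$-equivalence. Since $|\zeta-1|\neq1$, no polynomial $1\pm x^b(x-1)$ vanishes at $\zeta^{\pm1}$. By Lemmas~\ref{lem:tadpole} and~\ref{lem:alexander}, the property is therefore invariant under tadpole surgeries and their inverses. It also passes from a link to each of its fusions.

Let $L'$ be the unlink, and obtain $L$ by tying the connected sum of the $(2,5)$-torus knot and its mirror image into the $i$th component. These links are concordant, so they cobound a $\cT$-tower. But $L$ has the property and $L'$ does not. Hence (1) and (2) both fail in $S^3$. This completes the proof of Theorem~\ref{thm:families}. \qed

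The case $\cT=\emptyset$ shows that Theorem~\ref{thm:main} is false with equality in place of $\equiv_k$.

\subsection{Sharpness of statements (3) and (4)}

\begin{prop}\label{prop:sharp}
Let $k\geq3$ and $t=\emptyset$.
\begin{enumerate}
\item There are concordant links $L,L'\subset S^3$ such that any fusion of $L$ that is $C_k$-equivalent to $L'$ has a band on every component.
\item There are concordant knots $L,L'$ in the solid torus for which statement (4) of Theorem~\ref{thm:main} fails.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $L$ be the unlink and $L'$ a split union of square knots. A component with no band stays unknotted. The second Conway coefficient shows that the unknot is not $C_3$-equivalent to the square knot.

(2) View the solid torus as the exterior of $A$, and consider knots $K$ homotopic to its core. The Torres formula gives $\Delta_K(1,y)=1$. By the skein relation for the Conway potential function \cite{Har}, the coefficient of $h^j$ in $\Delta_K(e^h,y)$ is a finite type invariant of $K$ of degree $\leq j$. So the coefficient $q_K(y)$ of $h^2$ in $\log\Delta_K(e^h,y)$ is a $C_3$-equivalence invariant. By Lemma~\ref{lem:alexander}, a tadpole surgery adds to it
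\[
\epsilon\,(b+\tfrac12)(y^a+y^{-a})-\tfrac12\,(y^{2a}+y^{-2a}).
\]
Looking at the largest $|a|$, we see that any sum of such terms is constant or has a negative leading coefficient. Let $L'$ be the core, and obtain $L$ from it by surgery on a tadpole with $|a|=1$. Then $q_{L'}-q_L$ has leading term $+\frac12y^2$. So no sequence of tadpole surgeries turns $L$ into a knot $C_3$-equivalent to $L'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
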